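# Gravitational potential in the open, flat and closed Universes beyond the weak field limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The screened gravitational potentials of the open, flat and closed Universes are known from perturbation theory. We study the potential defined by the full Einstein constraints on conformally flat slices of uniform expansion. For matter at rest and $\Omega_\Lambda<1$, the first-order potential is a pointwise lower bound for the exact one at any amplitude. We find the optimal leading-order bound on its error and an explicit series whose error is quadratic in the amplitude, both valid at any density contrast. In the flat and open Universes, an arbitrarily massive overdensity is screened at exactly the first-order length, and its far field is bounded independently of its mass. Net momentum destroys the Yukawa law in the flat Universe, while in the open Universe the law survives if and only if $\Omega_K/\Omega_{\rm M}>3/14$. In the closed Universe every mass distribution admits a potential at every epoch. For $\Omega_\Lambda>1$ it admits at least two, except possibly at one epoch, where the first-order rule of zero average potential fails.

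## 1. Introduction

A space that is homogeneous and isotropic on large scales can be open, flat or closed. Observations constrain its curvature without fixing the sign [1]. It is therefore useful to know how masses attract each other in each geometry.

Within the cosmic screening approach, Eingorn [2] showed that the first-order potential in the flat Universe has the Yukawa form. Eingorn, Yükselci and Zhuk [3] obtained the velocity-independent potentials in the open and closed Universes and found that their averages vanish. Peculiar velocities were later included, at first order and in an effective way, for flat [4] and curved [5] spaces. Potentials in other spherical topologies were computed in a Newtonian limit [6], and linear perturbations on slices of uniform expansion were studied in [7]. For the flat Universe, second-order corrections are also known [8], and were found to be small for a lattice of point masses with self-interaction omitted [9].

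These results rest on expansions with no bound on the remainder. Nonperturbative work has followed other lines, such as time-symmetric black hole universes [10] and the existence theory of the Lichnerowicz equation [11, 12].

In the present paper we connect the formulas of [3] with the exact constraints. We bound the sum of all nonlinear corrections, with the best possible leading constant, and determine which first-order conclusions remain true. To our knowledge, the bounds (3.3), (3.4) and (3.6), the far-field laws of Sections 4 and 5, and the existence result of Section 6 are new. The methods we borrow are credited where they are used.

Section 2 gives the exact equation, and Section 3 compares its solution with the first-order potential. Sections 4 and 5 treat the flat and open Universes, and Section 6 the closed one. Section 7 summarizes the results.

## 2. Setting of the problem

Let $\gamma=d\chi^2+\Sigma^2(\chi)d\Omega^2$, where $\Sigma=\sinh\chi,\ \chi,\ \sin\chi$ for $K=-1,0,+1$. Derivatives, norms and volumes refer to $\gamma$. We fix an instant at which the background has scale factor $a$, conformal Hubble parameter $\mathcal H$ and comoving mass density $\bar\rho>0$. The parameters $\Omega_{\rm M},\Omega_K,\Omega_\Lambda$ refer to this instant.

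We write the spatial metric and the extrinsic curvature as

$$
g_{ij}=a^2\psi^4\gamma_{ij},\qquad \psi^2\equiv1-\Phi,\qquad \Theta_{ij}=\frac{\mathcal H}{a}g_{ij}-a\psi^{-2}A_{ij},
\tag{2.1}
$$

with $A_{ij}$ trace-free. At first order $g=a^2(1-2\Phi)\gamma$, as in [3].

Matter is dust with rest mass $\rho\ge0$ per unit comoving volume. The covariant spatial components of its four-velocity are $ap_i$. We take $\rho$ bounded, since the gravitational mass of a neutral dust body vanishes when it is shrunk to a point [13]. The density may vanish between bodies and be arbitrarily large inside them. In a compact space, $\bar\rho$ is its average.

With $\kappa=8\pi G_N/c^4$, define

$$
\sigma=\frac{\kappa c^2\rho}{a},\qquad b=3\mathcal H^2-\Lambda a^2=\bar\sigma-3K,\qquad \nu=b+\frac{\bar\sigma}{2},\qquad \mu=\nu-K,
\tag{2.2}
$$

and $\delta\sigma=\sigma-\bar\sigma$. The second expression for $b$ is the Friedmann equation, and $\nu,\mu$ are the parameters of [3]. The condition $b>0$ means $\Omega_\Lambda<1$. It always holds for $K\le0$, and holds for $K=+1$ as long as $\Omega_{\rm M}>|\Omega_K|$.

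The scalar curvature of $g$ is $a^{-2}\psi^{-5}(6K\psi-8\Delta\psi)$. The energy density is $c^2\rho\,a^{-3}\psi^{-6}\sqrt{1+|p|^2\psi^{-4}}$. The Einstein constraints therefore read, without approximation,

$$
-4\Delta\psi+3K\psi+b\psi^5=\frac{\sigma}{\psi}\sqrt{1+\frac{|p|^2}{\psi^4}}+\frac{|A|^2}{2\psi^7},\qquad \nabla^jA_{ij}=\sigma p_i .
\tag{2.3}
$$

The velocity-independent problem is $p=0$, $A=0$, which we call *matter at rest*:

$$
\mathcal N[\psi]\equiv-4\Delta\psi+3K\psi+b\psi^5-\frac{\sigma}{\psi}=0 .
\tag{2.4}
$$

In this case uniform expansion is forced by the momentum constraint. The electric Weyl tensor is the trace-free part of $(1-\Phi)\nabla_i\nabla_j(1-\Phi)^{-1}$. Thus $\Phi$ determines the exact tidal field, whatever lapse is chosen.

For any positive $\psi$, the relation $\Delta\psi^2=2\psi\Delta\psi+2|\nabla\psi|^2$ and $2\nu=3(K+b)$ give

$$
\frac{\psi}{2}\mathcal N[\psi]=Q-\frac{\delta\sigma}{2}-(-\Delta+\nu)\Phi,\qquad
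Q\equiv\frac{|\nabla\Phi|^2}{2(1-\Phi)}+\frac b2\Phi^2(3-\Phi).
\tag{2.5}
$$

Hence (2.4) is the Helmholtz equation of [3] with one additional term $Q$. This term does not contain the density and is nonnegative for $b\ge0$.

For $b>0$ the Green function of $-\Delta+\nu$ at geodesic distance $l$ is [3]

$$
G(l)=\frac{e^{-\sqrt\mu\, l}}{4\pi\Sigma(l)}\quad(K\le0),\qquad
G(l)=\frac{\sinh[\sqrt\mu(\pi-l)]}{4\pi\sinh(\sqrt\mu\,\pi)\sin l}\quad(K=+1).
\tag{2.6}
$$

Denoting convolution by $*$, the first-order potential is

$$
\Phi_L=-\tfrac12G*\delta\sigma=2\theta-\tfrac12G*\sigma,\qquad
\theta\equiv\frac{\bar\sigma}{4\nu}=\frac16\left[1+\frac{2\Omega_K}{3\Omega_{\rm M}}\right]^{-1}<\frac12 .
\tag{2.7}
$$

## 3. General solution

In this section $b>0$ and $\inf G*\sigma>0$. The latter condition excludes arbitrarily large, nearly empty regions and is automatic in a compact space. We call $\psi>0$ *admissible* if $\psi$, $1/\psi$ and $\Delta\psi$ are bounded. Elliptic estimates then bound $\nabla\psi$.

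We use the following maximum principle. Let $f$ be bounded with locally bounded Laplacian, and let $Y$ be a bounded vector field. Then

$$
\Delta f+Y\cdot\nabla f\ge{\rm const}>0\ \text{ on }\{f>t\}\quad\Longrightarrow\quad f\le t .
\tag{3.1}
$$

Otherwise $f-\delta\sqrt{1+\chi^2}$, for small $\delta>0$, would be a strict subsolution near its maximum, which is impossible. On the sphere one takes $\delta=0$. The same holds outside a ball if $f\le t$ on its boundary. In particular, bounded sub- and supersolutions of $-\Delta+U$ are ordered when $\inf U>0$.

**Existence and uniqueness.** This step is the standard barrier method (cf. [11]). Let $p$ and $A$ be bounded. Suppose that admissible $\psi_-$ and $\psi_+$ satisfy the first equation (2.3) with $\le$ and $\ge$, respectively. Its right-hand side divided by $\psi$ is nonincreasing in $\psi$. Hence $z=\psi_-/\psi_+$ obeys

$$
\Delta z+2\nabla\ln\psi_+\cdot\nabla z\ge\frac b4\psi_+^4\,z(z^4-1)\quad\text{on }\{z>1\},
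\tag{3.2}
$$

and (3.1) gives $\psi_-\le\psi_+$.

A large constant is a supersolution. The function $\psi_-=s\,G*\sigma$ is a subsolution for small $s>0$, because

$$
\mathcal N[\psi_-]=\sigma(4s-1/\psi_-)-\psi_-(5b+\bar\sigma-b\psi_-^4).
$$

Monotone iteration yields an admissible solution, which is unique by (3.2). For the rest of this section matter is at rest.

**Lower bound.** By (2.7), $1-\Phi_L\ge1-2\theta>0$. By (2.5), $\sqrt{1-\Phi_L}$ is a supersolution. Therefore, at any amplitude,

$$
\boxed{\ \Phi_L\le\Phi=\Phi_L+G*Q<1 .\ }
\tag{3.3}
$$

The formulas of [3] never underestimate the depth of a potential well.

**Upper bound.** Suppose that $|\Phi_L|\le\epsilon$, where $0<\epsilon\le1/50$. Let $D=\sup\Phi_L-\inf\Phi_L$. Then

$$
\boxed{\ 0\le\Phi-\Phi_L\le d\equiv\theta D+8\epsilon^2 .\ }
\tag{3.4}
$$

To prove this, put

$$
y=\Phi_L-\inf\Phi_L\in[0,D],\qquad W=1-\inf\Phi_L-d,\qquad \psi_-=\frac{W-y/2}{\sqrt W}.
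$$

The function $\psi_-$ is admissible, and the equation for $\Phi_L$ gives

$$
-4\sqrt W\,\Delta\psi_-=\sigma+2b-2\nu(W+d-y).
$$

Since $\psi_-\le\sqrt W$, the two terms of $\mathcal N[\psi_-]$ containing $\sigma$ have a nonpositive sum. Write $\beta=b/\nu=1-2\theta\in(0,1)$, so that $3K/\nu=2-3\beta$. Using $(1-x)^5\le1-5x+10x^2$ on $[0,1]$, we obtain

$$
\begin{aligned}
\frac{\sqrt W}{\nu}\mathcal N[\psi_-]&\le2\beta-2(W+d-y)+(2-3\beta)\Big(W-\frac y2\Big)+\beta W^3\Big(1-\frac{y}{2W}\Big)^5\\
&\le2(\theta y-d)+\beta(W-1)^2(W+2)+\frac{5\beta}{2}\,y\,(1-W^2+Wy).
\end{aligned}
\tag{3.5}
$$

We have $D\le2\epsilon$, $W\le1+\epsilon$ and $1-W\le\epsilon-D+d\le1.16\epsilon-D/2$. It follows that

$$
|W-1|\le1.16\epsilon,\qquad 1-W^2+Wy\le2(1-W)+(1+\epsilon)D\le2.36\epsilon .
$$

The three terms in the last line of (3.5) are thus at most $-16\epsilon^2$, $4.1\epsilon^2$ and $11.8\epsilon^2$. So $\psi_-$ is a subsolution, and $1-\Phi\ge\psi_-^2\ge W-y=1-\Phi_L-d$. This proves (3.4).

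**A formula with quadratic error.** Let $U=\nu+\delta\sigma/4=b+(\bar\sigma+\sigma)/4$, and let $\Phi_*$ be the bounded solution of the linear equation $(-\Delta+U)\Phi_*=-\delta\sigma/2$. Products of density and potential are also retained in the approximation schemes of [14]. Under the hypothesis of (3.4),

$$
\boxed{\ |\Phi-\Phi_*|\le7\epsilon^2 .\ }
\tag{3.6}
$$

Indeed, (3.4) gives $-\epsilon\le\Phi\le2.16\epsilon$, so $f=\psi-1$ satisfies $|f|\le F\equiv1.1\epsilon$. Equation (2.4) becomes

$$
(-\Delta+U)(2f+\Phi_*)=\frac{\sigma f^2}{2(1+f)}-\frac b2f^2(10+10f+5f^2+f^3).
$$

Since $\sigma\le4U$ and $b\le U$, the right-hand side lies between $-5.2F^2U$ and $2.1F^2U$. By (3.1), $-5.2F^2\le2f+\Phi_*\le2.1F^2$. Now $\Phi=-2f-f^2$ gives (3.6).

The function $\Phi_*$ is expressed through the kernels (2.6) as

$$
\Phi_*=\sum_{n=0}^\infty T^n\Phi_L,\qquad Tu\equiv-\tfrac14G*(u\,\delta\sigma).
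\tag{3.7}
$$

In the supremum norm, $\|T\|\le\frac14\sup G*(\sigma+\bar\sigma)\le2\theta+\epsilon/2$. The series converges whenever this number is below 1. For $K\le0$ it is below $0.35$.

**Averages and forces.** Let the space be closed, or let $\rho$ be periodic with a compact quotient. An overline denotes the comoving average. Then $\overline{\Phi_L}=0$, while $\nu\overline\Phi=\overline Q>0$ unless $\rho$ is uniform.

Assume again that $|\Phi_L|\le\epsilon\le1/50$. The difference $u=\Phi-\Phi_L\in[0,d]$ obeys $(-\Delta+\nu)u=Q$. The mean-square error of the gradient is therefore

$$
\overline{|\nabla(\Phi-\Phi_L)|^2}=\overline{Qu}-\nu\overline{u^2}\le\nu\,\overline{u(d-u)}\le\frac{\nu d^2}{4}.
\tag{3.8}
$$

Next, (2.4) has the form $-4\Delta f=\delta\sigma+r$ with $\overline{|r|}=O(\epsilon)$. Here the constants depend only on $K$ and $\bar\sigma$. Using $\delta\sigma=2(\Delta-\nu)\Phi_L$ and integrating by parts, we find

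$$
4\overline{|\nabla f|^2}=\overline{f\,\delta\sigma}+O(\epsilon^2)=2\overline{\Phi_L\Delta f}+O(\epsilon^2)=-\tfrac12\overline{\sigma\Phi_L}+O(\epsilon^2).
$$

Since $Q=2|\nabla f|^2+O(\epsilon^2)$,

$$
\overline\Phi=-\theta\,\frac{\overline{\rho\Phi_L}}{\bar\rho}+O(\epsilon^2).
\tag{3.9}
$$

This is the binding-energy term familiar from second-order theory [8, 9], now with a remainder uniform in the density contrast.

**Optimality.** The coefficient $\theta$ in (3.4) cannot be lowered, whatever constant replaces 8. This holds for every $K$ and $\bar\sigma$ with $b>0$.

Take the sphere, a flat torus or a compact hyperbolic manifold, and a small $t>0$. By the Vitali covering theorem, finitely many disjoint balls of radii at most $t$ cover all but a fraction $t$ of the volume. In each ball, collect a fraction $1-t$ of the background mass on a concentric shell with density $\sigma_{\rm sh}$. Let $v$ be the radial solution of

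$$
-2\Delta v=\sigma_{\rm sh}-(1-t)\bar\sigma
$$

that vanishes on the boundary of the ball. The net source is zero, so $v$ extends by zero with a continuous derivative there.

For an infinitely thin shell, $v$ rises by $O(t^2)$ from the centre to the shell and then decreases to zero. Its value on the shell runs continuously from $0$ to $\infty$ as the shell shrinks. Choose the radius at which this value is $t$, and then thicken the shell slightly. We get $-t^2\le v\le t+t^2$ everywhere and $v=t+O(t^2)$ on the shells. Also $\bar v=O(t^2)$. This follows by integrating the equation against the solution of $-\Delta\tau=1$ that vanishes on the boundary, which is $O(t^2)$.

Now set $\sigma=\bar\sigma-2\Delta v+2\nu(v-\bar v)$. It is positive for small $t$, has average $\bar\sigma$, and produces $\Phi_L=\bar v-v$. Both $D$ and $\sup|\Phi_L|$ equal $t+O(t^2)$, and a fraction $1-O(t)$ of the mass lies on the shells. By (3.9),

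$$
\sup(\Phi-\Phi_L)\ge\overline\Phi=\theta D+O(D^2).
$$

Thus a weak field alone does not make the nonlinear correction negligible relative to $\Phi_L$. This is compatible with [9], where the self-binding of the bodies is left out.

## 4. Flat and open Universes: matter at rest

Let $K\le0$. Suppose that $\sigma\ge\bar\sigma$, $\sigma\not\equiv\bar\sigma$, and $\sigma=\bar\sigma$ for $\chi>R$. We show that, however large the excess mass,

$$
\boxed{\ \Phi(\chi,\mathbf n)=-\big[q(\mathbf n)+o(1)\big]\frac{e^{-\sqrt\mu\,\chi}}{4\pi\Sigma(\chi)},\qquad\chi\to\infty,\ }
\tag{4.1}
$$

where $q$ is a continuous positive function of the direction $\mathbf n$. The screening length $\lambda=a/\sqrt\mu$ thus receives no nonlinear correction.

First, $f=\psi-1$ tends to zero. Indeed, translates of $\psi$ centred at points going to infinity converge, along subsequences, to admissible solutions with uniform density. By uniqueness every such limit is 1.

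Outside the source, (2.3) gives

$$
S\equiv(-\Delta+\nu)f=\frac{|A|^2}{8\psi^7}+O(f^2).
\tag{4.2}
$$

Here $A=0$, but we keep the term for Section 5. Put $s_*=\sqrt\mu+|K|$, so that $s_*^2-2|K|s_*=\nu$. For $0<s<s_*$,

$$
\Delta e^{-s\chi}\le(s^2-2|K|s)e^{-s\chi},\qquad s^2-2|K|s<\nu .
$$

At large $\chi$ the term $O(f^2)$ is absorbed by an arbitrarily small decrease of $\nu$. Comparison gives $f=O(e^{-s\chi})$. Hence $S=O(e^{-s'\chi})$ for some $s'>s_*$.

Now $f=G*S$. For source points $(r,\mathbf n')$ in a bounded set, $G(l)/G(\chi)$ converges uniformly as $\chi\to\infty$. Its limit is $e^{\sqrt\mu\,r\,\mathbf n\cdot\mathbf n'}$ for $K=0$ and $(\cosh r-\mathbf n\cdot\mathbf n'\sinh r)^{-s_*}$ for $K=-1$.

To control distant source points, let $j(r)=\sinh(\sqrt\mu\,r)/[\sqrt\mu\,\Sigma(r)]$ be the regular radial solution. The average of $G(l)$ over the sphere of radius $r$ is

$$
G(\max\{\chi,r\})\,j(\min\{\chi,r\})\le G(\chi)j(r).
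$$

Since $\int^\infty e^{-s'r}j\,\Sigma^2dr<\infty$, these points contribute uniformly little to $f/G$. This proves (4.1) with continuous $q$.

For positivity, note that 1 is a subsolution, so $f>0$ by (3.2) and the strong maximum principle. At large $\chi$ we have $(-\Delta+\nu+Cf)f\ge0$ for some $C>0$. The function $h=G\,(1+e^{-s_*\chi/2})$ satisfies $(-\Delta+\nu)h=-C'Ge^{-s_*\chi/2}$ with $C'>0$. As $f=O(G)$, it follows that $(-\Delta+\nu+Cf)h\le0$ at large $\chi$. Hence $f$ exceeds a positive multiple of $h$, and $q>0$.

**Saturation.** We use a barrier of the Keller–Osserman and Loewner–Nirenberg type [15]:

$$
\psi_R^2(\chi)=\sqrt{\frac3b}\;\frac{\Sigma(R)}{\int_R^\chi\Sigma(r)\,dr},\qquad\chi>R .
\tag{4.3}
$$

The function $w=\psi_R^{-2}$ has Hessian $w''\gamma$. The metric $w^{-2}\gamma$ therefore has sectional curvature $Kw^2+2ww''-w'^2$. This expression has zero derivative and equals $-b/3$ at $\chi=R$. Thus $-4\Delta\psi_R+3K\psi_R+b\psi_R^5=0$.

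Let $\psi$ and $\tilde\psi$ solve (2.4) for any two densities that agree for $\chi>R$. There $\psi+\psi_R$ is a supersolution, and it diverges as $\chi\to R$. By (3.2),

$$
\tilde\psi\le\psi+\psi_R .
\tag{4.4}
$$

We apply this to the uniform background and our overdensity. Outside the source, $(-\Delta+\nu)(-\Phi)=-Q\le0$. So for $\chi\ge R'>R$,

$$
0<-\Phi\le\big[2\psi_R(R')+\psi_R^2(R')\big]\frac{G(\chi)}{G(R')} .
\tag{4.5}
$$

The right-hand side does not depend on the mass inside the comoving radius $R$.

**Discrete surroundings.** Screening persists when the surrounding matter consists of separate bodies. Let $\sigma$ be any density covered by (3.4). Let $\tilde\sigma\ge\sigma$ be obtained by adding any mass within $\chi\le R$. There is an absolute constant $C_0$ such that

$$
\int_{\chi>R+1}e^{2k\chi}(\tilde\Phi-\Phi)^2dV\le C(k,R,\epsilon,\bar\sigma)
\quad\text{if }k>|K|,\ \ k^2<\mu(1-C_0\epsilon).
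\tag{4.6}
$$

For comparison, the same integral of $G^2$ converges exactly when $k<\sqrt\mu$.

By (4.4), there is an $R_1$, independent of the added mass, such that $\tilde\psi\le1+3\epsilon$ for $\chi\ge R_1$. Subtracting the two equations, we find there

$$
(-\Delta+U_1)(\tilde\psi-\psi)\le0,\qquad
4U_1\equiv3K+5b\psi^4+\frac{\sigma}{(1+3\epsilon)\psi},
\tag{4.7}
$$

where $\tilde\psi-\psi\ge0$ by (3.2).

Put $h=2+5\epsilon-\psi\ge1+3\epsilon$. By (2.4), the terms containing $\sigma$ in $(-\Delta+U_1)h$ have a nonnegative sum. The remaining terms equal $\nu[1+O(\epsilon)]h$. The spectrum of $-\Delta$ starts at $|K|$, so every $u\in H^1$ satisfies

$$
\int\big(|\nabla u|^2+U_1u^2\big)=\int\Big(h^2\Big|\nabla\frac uh\Big|^2+\frac{(-\Delta+U_1)h}{h}u^2\Big)\ge\mu(1-C_0\epsilon)\int u^2 .
$$

Following Agmon [16], take $u=\zeta e^\omega(\tilde\psi-\psi)$ with $\omega=k\min\{\chi,2L-\chi\}$ and large $L$. The cutoff $\zeta$ rises from 0 to 1 on $[R_1,R_1+1]$. Since $k>|K|$, we have $u\in H^1$. Multiplying (4.7) by $\zeta e^\omega u$ and integrating gives

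$$
\int\big(|\nabla u|^2+U_1u^2\big)\le\int|\nabla(\zeta e^\omega)|^2(\tilde\psi-\psi)^2\le k^2\int u^2+C .
$$

The constant $C$ comes from the cutoff region and is independent of $L$ and $\tilde\sigma$. Letting $L\to\infty$, and using (4.4) for $R+1<\chi<R_1+1$, proves (4.6).

## 5. Flat and open Universes: moving matter

Now let $p$ be bounded but not necessarily small, with $p=0$ and $\sigma=\bar\sigma$ for $\chi>R$.

Around any point, $\gamma_{ij}=Z^2\delta_{ij}$, where $Z=1$ for $K=0$ and $Z(l)=\cosh^2(l/2)$ for $K=-1$. For symmetric trace-free tensors, $\nabla^j(Z^{-1}\tilde A_{ij})=Z^{-3}\partial_j\tilde A_{ij}$. The flat Bowen–York solution [17] therefore gives an exact solution of the momentum constraint, which we adopt:

$$
A_{ij}(x)=\frac{3}{16\pi}\int\frac{p_in_j+p_jn_i-(\gamma_{ij}-n_in_j)\,p\cdot n}{Z(l)\,\Sigma^2(l)}\,\sigma(y)\,dV_y .
\tag{5.1}
$$

Here $p$ is parallel transported along the geodesic from $y$ to $x$, and $n$ is its unit tangent at $x$. The tensor $A$ is bounded, so Section 3 provides a unique potential. Since $A\to0$ at infinity, we again have $f\to0$ and (4.2).

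**Flat Universe.** Put $\mathbf P=\int\sigma\mathbf p\,dV$. Then (5.1) gives

$$
|A|^2=\frac{\alpha(\mathbf n)+o(1)}{\chi^4},\qquad \alpha=\frac{9}{128\pi^2}\big[P^2+2(\mathbf P\cdot\mathbf n)^2\big].
$$

Because $\Delta\chi^{-4}=12\chi^{-6}$, comparison in (4.2) yields $f=O(\chi^{-4})$. For $f_0=\alpha/(8\nu\chi^4)$ we then have $(-\Delta+\nu)(f-f_0)=o(\chi^{-4})$. For every $\delta>0$, comparison at large $\chi$ gives $|f-f_0|\le\delta\chi^{-4}+C_\delta G$.

In terms of the momentum $\boldsymbol{\mathcal P}=c\int\rho\,\mathbf p\,dV$ and the distance $r=a\chi$, the result is

$$
\boxed{\ \Phi=-\frac{9G_N^2\lambda^2}{8c^6}\,\frac{\mathcal P^2+2(\boldsymbol{\mathcal P}\cdot\mathbf n)^2}{r^4}+o(r^{-4}).\ }
\tag{5.2}
$$

Any net momentum replaces the Yukawa decay by a power law.

**Open Universe.** In the ball chart centred at the origin, the components $ZA_{ij}$ extend smoothly to the boundary. This holds because each kernel in (5.1) is the image of the centred kernel under a Möbius map, which is smooth on the closed ball. Consequently

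$$
|A|^2=\big[\alpha(\mathbf n)+O(e^{-\chi})\big]e^{-6\chi}
$$

with a smooth $\alpha\ge0$.

Suppose the source has net momentum or angular momentum, that is, $\int\sigma\,p\cdot\xi\,dV\ne0$ for some Killing field $\xi$. This integral equals the flux of $A_{ij}\xi^i$ through every large sphere. Since $|\xi|=O(e^\chi)$ and the area is $O(e^{2\chi})$, we conclude that $\alpha\not\equiv0$.

The far field is

$$
-\Phi=\begin{cases}
[q(\mathbf n)+o(1)]\,G(\chi),&\mu<25,\\[1mm]
\big[\alpha(\mathbf n)/40+o(1)\big]\,\chi e^{-6\chi},&\mu=25,\\[1mm]
\Big[\dfrac{\alpha(\mathbf n)}{4(\mu-25)}+o(1)\Big]e^{-6\chi},&\mu>25,
\end{cases}
\tag{5.3}
$$

with continuous $q$. To prove it, note that the comparison in (4.2) gives $f=O(e^{-s\chi})$ for all $s<\min\{s_*,6\}$.

If $\mu<25$, then $s_*<6$. Hence $S=O(e^{-s'\chi})$ with $s'>s_*$, and the convolution argument of Section 4 applies.

If $\mu\ge25$, then $S=[\alpha/8+o(1)]e^{-6\chi}$. Up to terms $o(e^{-6\chi})$, the operator $-\Delta+\nu$ maps $\alpha e^{-6\chi}$ to $(\mu-25)\alpha e^{-6\chi}$. For $\mu=25$ it maps $\alpha\chi e^{-6\chi}$ to $10\alpha e^{-6\chi}$. Subtract the corresponding leading term from $f$. By comparison, the remainder is bounded by $\delta e^{-6\chi}+C_\delta G$ for $\mu>25$, and by $\delta\chi e^{-6\chi}+C_\delta G$ for $\mu=25$. Since $-\Phi=2f+f^2$, this proves (5.3).

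Finally, $\mu=4+9\Omega_{\rm M}/(2\Omega_K)$. A source with net momentum therefore obeys the Yukawa law if and only if

$$
\boxed{\ \Omega_K/\Omega_{\rm M}>3/14 .\ }
\tag{5.4}
$$

These tails refer to the slices (2.1). They are quadratic in the momentum, so they do not appear in first-order treatments such as [4, 5].

## 6. Closed Universe

Let $K=+1$ and let matter be at rest. For the values $\Omega_{\rm M}=0.315$ and $\Omega_K=-0.044$ used in [3], $\theta\approx0.184$ today. Section 3 applies until the scale factor has grown about sevenfold. Afterwards $b=\bar\sigma-3$ is negative and the comparison argument fails.

Define

$$
I(\psi)=\overline{4|\nabla\psi|^2+3\psi^2},\qquad V(\psi)=\overline{\psi^6}.
$$

Thus $V$ is the ratio of the physical volume to the background volume. The sharp Sobolev inequality on the sphere [18] states that $I\ge3V^{1/3}$. Equality holds, with $I=3$ and $V=1$, for

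$$
u_\delta=\left[\frac{2\delta}{1+\delta^2-(1-\delta^2)\cos\chi}\right]^{1/2}.
$$

Multiplying (2.4) by $\psi$ gives $I+bV=\bar\sigma$. Hence $s=V^{1/3}$ satisfies $(s-1)[3+b(s^2+s+1)]\le0$. For $b\ge0$ this means $V\le1$. For $b<0$ it leaves two ranges:

$$
s\le\min\{1,s_0\}\quad\text{or}\quad s\ge\max\{1,s_0\},\qquad s_0=\tfrac12\Big(\sqrt{12/|b|-3}-1\Big).
\tag{6.1}
$$

The gap between them closes only at $\bar\sigma=2$, that is, at $\nu=0$.

We prove the following statement. *Every bounded mass distribution admits a solution of (2.4) at every epoch. If $b<0$ and $\nu\ne0$, it admits a solution in each range (6.1).*

The method is Tarantello's [19]. Related multiplicity results are known for singular equations in bounded domains [20] and for a $\psi^{-7}$ source below a threshold [12]. Here the Friedmann equation supplies the required inequality for every density.

Let $b<0$ and $\nu\ne0$. On nonnegative $H^1$ functions with $\overline{\sigma|\ln\psi|}<\infty$, consider

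$$
E(\psi)=\tfrac12I(\psi)-\tfrac16|b|V(\psi)-\overline{\sigma\ln\psi}.
$$

We have $t\,dE(t\psi)/dt=It^2-|b|Vt^6-\bar\sigma$, which is concave in $t^2$. Where $t^6V=V_c\equiv|b|^{-3/2}$, it is at least $2|b|^{-1/2}-\bar\sigma$. This is positive, because $\bar\sigma^2(3-\bar\sigma)<4$ for $\bar\sigma\ne2$.

Thus $E(t\psi)$ has exactly two critical points, both nondegenerate: a local minimum $t_-(\psi)$ and a local maximum $t_+(\psi)$. They satisfy $t_-^6V<V_c<t_+^6V$. Put

$$
M_\pm=\{\psi:\ t_\pm(\psi)=1\},\qquad E_\pm=\inf_{M_\pm}E .
$$

On these sets $E=I/3+\bar\sigma/6-\overline{\sigma\ln\psi}$. So $E_\pm$ are finite and minimizing sequences are bounded in $H^1$.

Take such a sequence with $\psi_n\to\psi$ weakly and almost everywhere. Passing to a subsequence, $I(\psi_n-\psi)\to I_0$ and $V(\psi_n-\psi)\to V_0$, where $I_0\ge3V_0^{1/3}$. The Brezis–Lieb lemma [21] gives $V(\psi_n)\to V(\psi)+V_0$. Together with Fatou's lemma for the logarithm, this shows that $\psi$ lies in the domain of $E$ and that

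$$
e(t)\equiv\lim E(t\psi_n)=E(t\psi)+m(t)+\ell,\qquad m(t)=\tfrac12I_0t^2-\tfrac16|b|V_0t^6,
\tag{6.2}
$$

with a constant $\ell\ge0$. The function $e$ has the shape described above, and $e'(1)=0$.

**The small-volume solution.** For $M_-$ we have $V(\psi)+V_0\le V_c$. Hence $E(\psi)\ge E(t_-\psi)\ge E_-$, and $m(1)\ge I_0/2-V_0^{1/3}/6\ge4I_0/9$. Since $e(1)=E_-$, we get $I_0=\ell=0$. So $E_-$ is attained.

A minimizer on either set solves (2.4). To see this, take a smooth $\varphi\ge0$ and put $t_\delta=t_\pm(\psi+\delta\varphi)=1+O(\delta)$. Then

$$
E\big(t_\delta(\psi+\delta\varphi)\big)\ge E(\psi)=E(t_\delta\psi)+O(\delta^2).
$$

Dividing by $\delta\downarrow0$ gives $(-4\Delta+3)\psi\ge|b|\psi^5+\sigma/\psi$ weakly. The Green function of $-4\Delta+3$ has a positive minimum. With the Cauchy–Schwarz inequality this yields

$$
\psi\ge C\,\overline{\sigma/\psi}\ge C\,\bar\sigma^2/\,\overline{\sigma\psi}>0 .
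\tag{6.3}
$$

Variations of both signs are now allowed, and they give (2.4). The Brezis–Kato theorem [21] puts $\psi$ in every finite Lebesgue space, and elliptic estimates then make it admissible.

**The large-volume solution.** Let $\psi_0$ be the minimizer on $M_-$. Its equation and the inequality $x-\ln(1+x)\le x^2/2$ for $x\ge0$ give

$$
E(\psi_0+tu_\delta)\le E_-+\tfrac32t^2-\tfrac16|b|t^6-|b|t^5\,\overline{\psi_0u_\delta^5}+Ct^2\,\overline{u_\delta^2}.
$$

The maximum of $\frac32t^2-\frac16|b|t^6$ is $\sqrt{3/|b|}$. Also $\overline{u_\delta^2}=O(\delta)$, while $\overline{\psi_0u_\delta^5}\ge C'\delta^{1/2}$. For small $\delta$ the whole path therefore stays below $E_-+\sqrt{3/|b|}$. Along the path, $t_+$ varies continuously from a value above 1 towards zero, so the path meets $M_+$. Thus

$$
E_+<E_-+\sqrt{3/|b|}.
\tag{6.4}
$$

Now apply (6.2) to $M_+$. Then $E_+=e(1)\ge e(t)$ whenever $t^6[V(\psi)+V_0]\ge V_c$. Suppose that $I_0>0$. Let $t_m$ maximize $m$, with $t_m=\infty$ if $V_0=0$. For finite $t_m$, the Sobolev inequality gives $m(t_m)\ge\sqrt{3/|b|}$ and $t_m^6V_0>V_c$. There are two cases.

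- If $t_+(\psi)\le t_m$, then $E_+\ge e(t_+)\ge E_++m(t_+)>E_+$, which is impossible.
- If $t_m<t_+(\psi)$, then $E(t_m\psi)\ge E_-$. Hence $E_+\ge e(t_m)\ge E_-+\sqrt{3/|b|}$, contradicting (6.4).

Therefore $I_0=0$ and $E_+$ is attained. The two solutions have volumes on opposite sides of $V_c$, which lies in the gap (6.1).

It remains to treat the epochs $b=0$ and $\nu=0$. Approach them through epochs with $b<0$ and $\nu\ne0$, keeping $\rho$ fixed. The small-volume solutions have $I\le3$ and are uniformly bounded below by (6.3). A weak limit solves (2.4) and is admissible as before. Together with Section 3, this proves the statement.

**The exceptional epoch.** Write $\sigma=\bar\sigma+t\varsigma$, with bounded $\varsigma$ of zero average and small $t$. The eigenvalues of $-\Delta$ are $0,3,8,\dots$, and $\nu>-3$. For $\nu\ne0$, the implicit function theorem gives a unique solution near $\psi=1$. It equals the first-order potential of [3] up to $O(t^2)$.

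At $\nu=0$, where the Hubble rate has its minimum, the first-order potential is $t\varphi$ with $\Delta\varphi=\varsigma/2$. The integration constant was fixed in [3] by $\bar\varphi=0$, and we normalize $\varphi$ in the same way. Suppose that $\varsigma$ does not lie in the dipole eigenspace. Then for small $t\ne0$ there are exactly two solutions near $\psi=1$:

$$
\Phi=t(\varphi\pm C_\varphi)+O(t^2),\qquad C_\varphi^2=\overline{\tfrac13|\nabla\varphi|^2-\varphi^2}>0 .
\tag{6.5}
$$

To prove this, put $\psi=1+z+f$ with constant $z$ and $\bar f=0$. By the implicit function theorem, the zero-average part of (2.4) determines a smooth $f(z,t)=-t\varphi/2+O(t^2+|tz|)$. Then $\mathcal N[\psi]$ is constant, and it vanishes if and only if

$$
0=\overline{\psi\,\mathcal N[\psi]}=I-V-2=3\big(C_\varphi^2t^2-4z^2\big)+O\big((|t|+|z|)^3\big).
$$

The eigenvalues listed above show that $C_\varphi^2>0$. By the Morse lemma, the zero set consists of two curves, $z=\pm C_\varphi t/2+O(t^2)$. This gives (6.5).

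At fixed rest mass and Hubble rate, the average potential at this epoch is therefore nonzero already at first order. The first-order force is unaffected. A similar forced homogeneous mode is known for the Einstein static Universe [22].

## 7. Conclusion

We have extended the potentials of [3] to the full Einstein constraints. For matter at rest and $\Omega_\Lambda<1$, the first-order formulas bound the exact potential from below at any amplitude. In weak fields their error is at most $\theta D+8\epsilon^2$, and the curvature-dependent coefficient $\theta$ is optimal. The corrected potential $\Phi_*$ has error at most $7\epsilon^2$. Neither bound depends on the density contrast.

In the flat and open Universes, the screening length of a source at rest is the same for every mass, and the far field saturates. For moving sources, curvature decides whether the Yukawa law survives, according to (5.2) and (5.4). In the closed Universe a potential exists at every epoch, but uniqueness is lost once $\Omega_\Lambda>1$.

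Like the equation solved in [3], these results determine the field at a given instant on a conformally flat slice. We have not addressed the subsequent evolution, which in general does not preserve conformal flatness.
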